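\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\poly}{\mathrm{poly}}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Universal computation by bound states in the Bose--Hubbard chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Bose--Hubbard model on a path, with uniform hopping and any fixed nonzero on-site interaction, is universal for quantum computation. The Hamiltonian depends neither on time nor on the circuit. The input is a list of occupation numbers, the output is the occupation of one vertex, and predicting this output is BQP-complete. The same construction works on every bounded-degree graph of sufficiently large diameter. It stores the circuit in the particle numbers of a row of many-particle bound states.
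\end{abstract}

\section{Introduction}

Continuous-time quantum walk is as powerful as the quantum circuit model. Childs proved this for one particle on an exponentially large graph \cite{Chi09}. Childs, Gosset, and Webb proved it for interacting particles on a graph of polynomial size, with the Bose--Hubbard model as a leading example \cite{CGW13}. Both results rest on scattering on graphs \cite{FG98,FGG08}: wave packets move along long paths, and gates are subgraphs that they meet on the way. The circuit is thus drawn into the graph, and each circuit needs its own Hamiltonian. Later work has added further gadgets and interactions to this scheme \cite{CGNRW15,BHST15,KB25}.

A graph with semi-infinite paths attached can also have bound states, which are counted by the versions of Levinson's theorem due to Childs and Strouse \cite{CS11} and Childs and Gosset \cite{CG12}. Childs and Strouse asked whether bound states could be put to use in quantum computation. They also raised the inverse problem of passing from spectral data back to a weighted graph.

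There is a separate question about how simple a universal Hamiltonian can be. Translation-invariant chains that run a program written in their initial state are known \cite{VC08,NW08}, but their interactions are designed for the purpose. Proposals for computing with the Bose--Hubbard model use a specially built graph, time-dependent couplings, or site-dependent parameters \cite{CGW13,UF12,LSBE18}. The uniform Bose--Hubbard chain, started from definite occupation numbers, is a standard subject of quantum simulation experiments \cite{Tro12}. As far as we know, its dynamics has not been shown to be BQP-hard, nor has that of the uniform model on any other lattice $\Z^D$.

Here we show that many-particle bound states can take over the entire role of the graph. For every fixed nonzero interaction strength, bosons on an unweighted path can perform any quantum computation in polynomial time. They start with a definite, polynomially bounded number of particles at each vertex, and at the end the particles at one vertex are counted. The path may be replaced by any bounded-degree graph whose diameter exceeds a constant times the size of the circuit.

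The idea is that a large number of bosons on one vertex form an almost immobile bound state. A row of these behaves like a chain of quantum rotors, and differences between their particle numbers act as adjustable couplings. We adjust them to obtain two chains of free fermions that interact at a single junction. Solving an inverse spectral problem lets us prescribe the energy levels of both chains, and we choose the levels so that the transitions allowed by energy conservation are exactly the steps of the computation. The argument uses bound states and inverse spectral theory, but not the winding number formula itself.

Section~\ref{sec:model} describes the model and the perturbation estimates that we need. Section~\ref{sec:main} states and proves the theorem, and Section~\ref{sec:discussion} discusses its limitations and some open questions.

\section{Interacting bosons on graphs}
\label{sec:model}

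Let $G$ be an unweighted graph of bounded degree, finite or infinite. The Bose--Hubbard Hamiltonian on $G$ is
\begin{align}\label{eq:BH}
  H=\sum_{\{u,v\}\in E(G)}(a_u^\dag a_v+a_v^\dag a_u)+\frac U2\sum_{v} n_v(n_v-1),
\end{align}
where $a_v$ is the bosonic annihilation operator at $v$ and $n_v=a_v^\dag a_v$. It conserves the total number of particles, which is always finite in this paper. For one particle it is the adjacency matrix of $G$. A \emph{Fock state} is a joint eigenvector of all the $n_v$.

\subsection{Bound states}

Put $N$ bosons on one vertex. Moving one of them to an empty neighbor changes the interaction energy by $|U|(N-1)$, whereas the matrix element for this move is only $\sqrt N$. So for any $U\ne0$ and large $N$, the particles stay together. This is the many-particle form of the bound pairs seen in optical lattices \cite{Win06}, and it occurs for either sign of $U$. We call such a group of particles a \emph{stack}.

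Two stacks of nearly equal size with a common empty neighbor can exchange a particle through that neighbor. The amplitude is about $\sqrt N\cdot\sqrt N/(UN)=1/U$, which survives as $N\to\infty$. Lemma~\ref{lem:stacks} makes this precise, and it is the only property of stacks that we use.

\subsection{Effective Hamiltonians}

All our approximations come from Duhamel's formula. For a self-adjoint operator $K$,
\begin{align}\label{eq:duhamel}
  \norm{\phi(t)-e^{-\ii Kt}\phi(0)}\le |t|\sup_{|s|\le|t|}\norm{\ii\phi'(s)-K\phi(s)}.
\end{align}
The following estimates are standard (see \cite{BDL11} for the general theory). We include the proof because its two identities are needed again later.

\begin{lemma}\label{lem:pert}
Let $K=K_0+V$ with $K_0,V$ Hermitian, and let $P$ be an orthogonal projector with $K_0P=0$.
\begin{enumerate}
\item[(a)] If $Y=YP$ satisfies $K_0Y=(1-P)VP$, then
\[
 \norm{(e^{-\ii Kt}-e^{-\ii PVPt})P}\le 2\norm Y(1+|t|\norm V).
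\]
\item[(b)] Suppose that $PVP=0$ and that $K_0$ has an inverse $R$ on the range of $1-P$. Put $RP=0$. If $\norm R\norm V\le1$, then
\[
 \norm{(e^{-\ii Kt}-e^{\ii PVRVPt})P}\le 4\norm R\norm V+3|t|\norm R^2\norm V^3.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a),
\begin{align}\label{eq:first}
  K(P-Y)-(P-Y)PVP=YPVP-VY.
\end{align}
Apply \eqref{eq:duhamel} to $\phi(t)=(P-Y)e^{-\ii PVPt}\psi$, where $\psi=P\psi$. In case (b), let $X=-RV+RVRV$, so that $\norm X\le2\norm R\norm V$ and
\begin{align}\label{eq:second}
  K(1+X)P=-PVRVP+VRVRVP.
\end{align}
Apply \eqref{eq:duhamel} to $\phi(t)=(1+X)e^{\ii PVRVPt}\psi$.
\end{proof}

Our Hamiltonians and initial states are all real, so reversing the sign of a Hamiltonian does not change any probability that we consider.

\section{Universality}
\label{sec:main}

Fix a finite set of real orthogonal two-qubit gates with rational entries that is closed under inverses and suffices for quantum computation. For instance, we can use the controlled-not gate and the one-qubit rotations with cosine $3/5$ \cite{Shi03}. The \emph{amplitude} of a circuit $O_1,\dots,O_T$ on $q$ qubits is
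\[
  a=\bra{0^q}O_T\cdots O_1\ket{0^q}.
\]
A \emph{geodesic} in a graph is a shortest path between its endpoints.

\begin{theorem}[Universality of the Bose--Hubbard model]\label{thm:main}
Fix $U\ne0$ and an integer $\Delta\ge2$. There is a constant $C$ with the following property. Consider a circuit with $T$ gates on $q$ qubits and amplitude $a$, a number $0<\epsilon<1$, and a geodesic of length $C(q+T)$ in a graph $G$ of maximum degree at most $\Delta$. Then there are a Fock state supported on the geodesic, a vertex $v$, and a positive integer $t$ such that, after evolution by \eqref{eq:BH} for time $t$,
\begin{align}
  \left|\Pr[\text{$n_v$ has its initial value}]-\cos^2\frac{\pi a}2\right|\le\epsilon.
\end{align}
The number of particles and the time $t$ are bounded by a polynomial in $q+T$ and $1/\epsilon$. If $U$ is rational, then the state, $v$, and $t$ can be found in classical polynomial time from the circuit and the neighborhoods of the vertices of the geodesic.
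\end{theorem}

Rationality serves only to make the digits of $U$ available to the algorithm. The theorem applies to paths, to the lattices $\Z^D$, and to every finite graph with a semi-infinite path attached.

\begin{corollary}\label{cor:bqp}
For each rational $U\ne0$, the following promise problem is BQP-complete. Given a Fock state on a finite path and an integer time, both in unary, and a vertex $v$, decide whether the probability that $n_v$ has its initial value at that time is at least $2/3$ or at most $1/3$.
\end{corollary}

In contrast, this probability can be computed classically in polynomial time when $U=0$, by an algorithm of Gurvits \cite{AA13}. The same is true for hard-core bosons on a path, which are free fermions \cite{TD02}.

The proof passes through three auxiliary Hamiltonians: a walk $H_1$ on a subgraph of a hypercube, a pair of chains $H_2$, and a rotor chain $H_3$. We write $\poly$ for a quantity bounded by a polynomial in $q+T$ and $1/\epsilon$, with constants depending on $U$ and $\Delta$. The parameters below are fixed one after another, and $\poly$ never hides a dependence on a parameter that has yet to be fixed.

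We begin with the hypercube. Among $k$ coordinates, single out $q$ disjoint \emph{blocks} of four. Let $\lambda$ be the quotient map of $\Z^k$ by the subgroup generated by the $q$ vectors equal to $(1,1,-1,-1)$ on one block and to zero elsewhere. We call $\lambda(x)$ the \emph{label} of a string $x\in\{0,1\}^k$. Two strings have the same label exactly when they differ by exchanging $1100$ and $0011$ in some blocks. In particular, the Hamming weight $|x|$ depends only on $s=\lambda(x)$, and we also denote it by $|s|$.

Given a set $\cS$ of labels and weights $\alpha_1,\dots,\alpha_k$, let $H_1$ be the adjacency matrix of the subgraph of the hypercube induced on $\{x:\lambda(x)\in\cS\}$, where an edge that flips bit $j$ has weight $\alpha_j$. This graph can be exponentially large even when $\cS$ is small. The next lemma encodes a circuit in it, using Feynman's clock \cite{Fey85} in the form of a linear system, as in \cite{HHL09}.

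\begin{lemma}\label{lem:cube}
One can efficiently find $k=O(q+T)$, a set $\cS\ni0$ of $O(q+T)$ labels, weights $1/\poly\le\alpha_j\le1$, and a time $\tau\le\poly$ such that
\[
  \bigl||\bra0e^{-\ii H_1\tau}\ket0|^2-\cos^2(\pi a/2)\bigr|\le\epsilon .
\]
The string $0$ lies on exactly one edge, and this is the only edge that flips bit $1$.
\end{lemma}

\begin{proof}
Each block represents a qubit. It is \emph{closed} with value $0$ or $1$ if it reads $1100$ or $0011$, and \emph{open} with value $0$ or $1$ if it reads $1000$ or $0001$. A label thus reveals everything except the values of the closed blocks. The first $6T+5$ bits, which lie outside the blocks, form a clock. It reads $\nu$ when exactly its first $\nu$ bits are on. All remaining bits are called \emph{private}.

The vertices with no private bit on are the following, with arbitrary values in the closed and open blocks.
\begin{itemize}
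\item For $\nu=0$ and $\nu=6T+5$, all blocks read $0000$.
\item For $\nu=1$ and $\nu=6T+4$, the first $j$ blocks are closed for some $0\le j\le q$. The others read $0000$, except that block $j+1$ may read $1000$.
\item For $\nu\equiv2,3\pmod6$, all blocks are closed.
\item For $\nu=6l-2$ and $\nu=6l+1$, where $1\le l\le T$ and $O_l$ acts on qubits $i<j$, the set of open blocks is $\emptyset$, $\{i\}$, or $\{i,j\}$. The others are closed.
\end{itemize}

For each nonzero entry $\bra{z'}O_l\ket z$ of a $4\times4$ gate, we introduce $r\in\{2,3\}$ private bits and a \emph{connecting path}, repeated for all values of the other $q-2$ blocks. The path starts at clock $6l-2$ with blocks $i,j$ open with values $z$. It turns on its private bits one by one, advances the clock to $6l+1$, flips the $0$, $2$, or $4$ bits needed to change the open values to $z'$, and turns off the private bits in reverse order. Blocks $i$ and $j$ are never closed along the way. The resulting vertex set is the preimage of $O(q+T)$ labels.

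Each connecting path is an induced path, and since $r\ge2$, its interior has no neighbors outside it. Among vertices with no private bit on, an edge can change the clock only when all blocks are closed, apart from the two edges at the extreme clock values. Give the first and last clock bits weight $\delta$, to be chosen below. Give the first private bit of each connecting path weight $|\bra{z'}O_l\ket z|^{1/2}$. All other weights are $1$.

Let $K_0$ be the weighted adjacency matrix with the two vertices $\nu=0,6T+5$ removed. Orient the clock edges and the connecting paths forward. Orient the other edges toward larger Hamming weight when $\nu\equiv1\pmod 6$, and toward smaller Hamming weight when $\nu\equiv4\pmod 6$. This orientation is acyclic. Call a vertex even or odd according to its Hamming weight. From the list above, every odd vertex has exactly one outgoing edge, of weight $1$, and every even vertex has exactly one incoming edge.

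These edges form a perfect matching. If we use it to identify odd with even vertices, the block $M$ of $K_0$ mapping even to odd vertices is the identity plus a nilpotent matrix. Expanding $M^{-1}$ as a geometric series, its entries are sums over directed paths between even vertices. A path with $2p$ edges contributes $(-1)^p$ times the product of its weights.

Write $(l,y)$ for the vertex with clock $6l-2$ whose blocks are closed with values $y\in\{0,1\}^q$. There is one directed path from $(l,y)$ to $(l+1,y')$ if $\bra{y'}O_l\ket y\ne0$, and none otherwise. Its contribution is $\pm|\bra{y'}O_l\ket y|$. Changing $r$ from $2$ to $3$ reverses the sign, so we can choose $r$ to make the contribution equal to $\bra{y'}O_l\ket y$.

The sets $\{(l,y):y\in\{0,1\}^q\}$, for $1\le l\le T+1$, cut the graph into $T+2$ layers. The first and last layers are disjoint unions of paths of length $O(q)$ with unit weights. Each other layer is a disjoint union of graphs of bounded size. Hence the matrix of path sums within any layer has norm $O(q)$. The block of $M^{-1}$ from one layer to a later one is a product of submatrices of two such matrices, with a product of orthogonal gates between them. Therefore $\norm{K_0^{-1}}=\norm{M^{-1}}\le\poly$.

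The two removed vertices are attached to an odd vertex and an even vertex of the remaining graph. The entry of $K_0^{-1}$ between these is $\pm a$, by the path expansion. The diagonal entries of $K_0^{-1}$ vanish because the graph is bipartite. By Lemma~\ref{lem:pert}(b), the evolution of the two removed vertices is generated by $\pm\delta^2a\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, with error at most $\poly\cdot(\delta+\tau\delta^3)$ at time $\tau$. Take $\tau=\pi/(2\delta^2)$ and a sufficiently small $\delta=1/\poly$.
\end{proof}

We will realize $H_1$ using the energy levels of weighted paths. The paths available to us have adjustable edge weights and a single self-loop, at one end, whose weight we cannot choose. The inverse eigenvalue problem for such matrices was solved by Holtz \cite{Hol05}. We need a version that also controls the eigenvectors at the end vertex.

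\begin{lemma}\label{lem:inverse}
Let $i\mapsto\bar\imath$ be an involution of $\{1,\dots,n\}$, and let $w_i=w_{\bar\imath}>0$ have sum $1$. Suppose that real numbers $E_1,\dots,E_n$ and $h$ satisfy
\[
  E_i+E_{\bar\imath}=2hw_i,\qquad |E_i-E_j|\ge\rho\quad(i\ne j),\qquad 0<|h|<\rho/4 .
\]
Then there is a symmetric tridiagonal matrix $J$, with diagonal $(h,0,\dots,0)$ and positive entries next to the diagonal, whose eigenvalues are the $E_i$. The first component $u_i$ of its $i$th unit eigenvector satisfies $u_i^2=w_i(1+O(|h|/\rho))$.
\end{lemma}

\begin{proof}
Put $p(z)=\prod_i(z-E_i)$ and $p^*(z)=\prod_i(z+E_i)$. Since $\sum_iE_i=h$, the polynomial $f=(p^*-p)/2h$ is monic of degree $n-1$. The residue of $f/p$ at $E_i$ is
\[
  w_i'=\frac{p^*(E_i)}{2h\,p'(E_i)}=w_i\prod_{j\ne i}\Bigl(1+\frac{2hw_j}{E_i-E_j}\Bigr).
\]
These residues are positive, have sum $1$, and equal $w_i(1+O(|h|/\rho))$.

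Let $J$ be the matrix of multiplication by $z$ in the basis of orthonormal polynomials for the measure with mass $w'_i$ at $E_i$. It is tridiagonal with positive entries next to the diagonal, $u_i^2=w_i'$, and $\bra1(z-J)^{-1}\ket1=f/p$. The corresponding resolvent entry of $J-h\ket1\bra1$ is
\[
  \frac f{p+hf}=\frac{p^*-p}{h(p^*+p)},
\]
which is an odd function of $z$. So the spectral measure of $J-h\ket1\bra1$ at $\ket1$ is symmetric. Its orthonormal polynomials are then alternately even and odd, and the diagonal of $J-h\ket1\bra1$ vanishes.
\end{proof}

We call $w_i$ the \emph{weight} of level $i$, and we call level $\bar\imath$ its \emph{mirror}. The squared off-diagonal entries of $J$ are ratios of products of Hankel determinants of the measure. In our application these determinants are at least $e^{-\poly}$, so $J$ can be computed to polynomially many digits in polynomial time.

Now take two paths $A_1,A_2,\dots$ and $B_1,B_2,\dots$, each site of which holds zero or one particle. Let $\sigma^\pm_u$ add or remove a particle at $u$, and let $n_A,n_B$ be the occupations of $A_1,B_1$. Define
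\begin{align}\label{eq:H2}
  H_2=\sum_{e=\{u,v\}}b_e(\sigma_u^+\sigma_v^-+\sigma_v^+\sigma_u^-)+h_An_A+h_Bn_B-g\,n_An_B,
\end{align}
where $e$ runs over the edges of both paths. The numbers $b_e\in(0,1]$ are ours to choose. The others are dictated by the next reduction, in terms of a constant $\gamma>0$ and a large integer $\Lambda$:
\begin{gather}
  d=\Lambda^5,\qquad F(z)=\frac{2\gamma^2\Lambda^{14}}{z^2-1},\label{eq:F}\\
  h_A=F(d-1)-F(d),\qquad h_B=F(d+1)-F(d),\qquad g=h_A+h_B.\label{eq:hg}
\end{gather}
As $\Lambda\to\infty$, we have $h_A\sim-h_B\sim4\gamma^2\Lambda^{-1}$ and $g\sim12\gamma^2\Lambda^{-6}$.

\begin{lemma}\label{lem:chains}
Take $H_1$ and $\tau$ from Lemma~\ref{lem:cube}, and let the two paths have $4k$ and $2|\cS|-1$ sites. For every $\Lambda$ above a threshold of size $\poly$, one can efficiently find $b_e\in(0,1]$ and $t_2\le\poly\cdot\Lambda^6$ with the following property. Start with particles on $A_{2k+1},\dots,A_{4k}$ and $B_1$, and evolve by $H_2$ for time $t_2$. Then $B_1$ is occupied with probability $|\bra0e^{-\ii H_1\tau}\ket0|^2+O(\epsilon)$.
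\end{lemma}

\begin{proof}
After a Jordan--Wigner transformation on each path, $H_2+g\,n_An_B$ describes two chains of free fermions whose one-particle matrices have the form in Lemma~\ref{lem:inverse}. Chain $A$ will hold a string, and the single particle in chain $B$ will hold its label.

\emph{Energies of labels.}
Let $e_j$ be the $j$th unit vector of $\Z^k$. Let $\cF$ be the set of nonzero elements of the forms
\[
  \lambda(e_j),\qquad s\pm s',\qquad s-s'\pm\lambda(e_j)\qquad(s,s'\in\cS).
\]
The group $\lambda(\Z^k)$ is free, with a basis obtained by omitting one coordinate from each block. Choose a homomorphism from it to $\Z$ that vanishes nowhere on $\cF$, by assigning values in $\{1,\dots,|\cF|+1\}$ to the basis elements in turn. This is possible because each element of $\cF$ forbids at most one value, at its last nonzero coordinate. Rescaling gives a homomorphism $\omega$ into $\rho\Z$, with $\rho=1/\poly$, for which the numbers $\omega_j=\omega(\lambda(e_j))$ satisfy $\sum_j|\omega_j|\le k^{-3}/100$.

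\emph{The spectra.}
We use two small parameters $\theta$ and $\eta$ of size $1/\poly$, fixed in this order and before $\Lambda$. Put
\[
  w_0=1-2(|\cS|-1)\theta^2,\qquad \beta_1=\alpha_1\theta/\sqrt{w_0},\qquad\beta_j=\alpha_j\quad(j>1),
\]
and define $w\in[1/4k,1/2k]$ by $2w\sum_j(1+\eta^2\beta_j^2)=1$. Let $\xi_j=\cos((2j-1)\pi/4k)$ for $1\le j\le k$. The numbers $\pm\xi_j$ are the zeros of the Chebyshev polynomial of degree $2k$. They are at least $k^{-2}$ apart and at least $k^{-2}/8$ from $\pm1$. We prescribe the following levels.
\[
\begin{array}{c|l|l|l}
 \text{chain}&\text{level}&\text{energy}&\text{weight}\\\hline
 A&(j,1)&\xi_j&w\\
 A&(j,0)&\xi_j-\omega_j&\eta^2\beta_j^2w\\
 B&0&h_Bw_0&w_0\\
 B&s\in\cS\setminus\{0\}&h_Bw_0-\omega(s)+g\theta^2w|s|&\theta^2
\end{array}
\]
Level $0$ of $B$ is its own mirror. Every other level gets a separate mirror, at the energy required by Lemma~\ref{lem:inverse}. For nonzero $s,s'\in\cS$ we have $s+s'\ne0$, as the Hamming weight shows. Hence, for large $\Lambda$, the levels of each chain lie in $[-1,1]$ and are at least $\rho/2$ apart. Lemma~\ref{lem:inverse} supplies the $b_e\in(0,1]$. We take the first components of the eigenvectors to be positive. Their squares are the listed weights times $1+O(\poly/\Lambda)$.

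For a string $x$ with $\lambda(x)\in\cS$, let $\ket{\hat x}$ be the following state. In $A$, the levels $(j,x_j)$ and the mirrors of all the levels $(j,0)$ are occupied. In $B$, level $\lambda(x)$ is occupied. We order the fermionic modes so that $(j,0)$ and $(j,1)$ are consecutive. Let $P$ project onto the span of these states.

\emph{Input and output.}
Call the $2k$ levels of $A$ of weight $w$ heavy, and the other $2k$ light. In $\ket{\hat0}$, exactly the light levels of $A$ are filled. If $J$ is the one-particle matrix of $A$, then any unit vector on the first $2k$ sites is $p(J)\ket1$ for a polynomial $p$ of degree less than $2k$. Normalization gives $|p|=O(\sqrt k)$ at the heavy energies, and these lie within $2|h_A|$ of the points $\pm\xi_j$.

Let $\norm p_\infty$ be the maximum of $|p|$ on $[-1,1]$. Expanding $p$ in Chebyshev polynomials and using their discrete orthogonality gives $\norm p_\infty\le4k\max_j|p(\pm\xi_j)|$. Markov's inequality gives $\norm{p'}_\infty\le4k^2\norm p_\infty$. For large $\Lambda$, these imply $\norm p_\infty=O(k^{3/2})$. Each light eigenvector therefore has overlap $O(\eta k^{3/2})$ with $p(J)\ket1$, and the expected number of particles on the first $2k$ sites in $\ket{\hat0}$ is $O(\eta^2k^4)$.

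In chain $B$, the eigenvector of level $0$ has squared overlap $w_0(1+O(\poly/\Lambda))$ with site $B_1$. So for small $\theta$ and $\eta$, the initial state in the lemma is within $\epsilon$ of $\pm\ket{\hat0}$, and $n_B$ is within $\epsilon$ in norm of the projector onto level $0$. On the range of $P$, that projector is $\ket{\hat0}\bra{\hat0}$.

\emph{Resonances.}
Write $H_2=K_0+V+\text{constant}$, where
\[
  V=-g\,n_An_B+g\theta^2w\sum_{s\in\cS}|s|\,\ket s\bra s_B
\]
and the constant is chosen so that $K_0P=0$. This is possible because the energy $\sum_j\omega_jx_j$ in $A$ cancels the energy $-\omega(\lambda(x))$ in $B$.

The operator $n_An_B$ changes the level of at most one particle in each chain. We claim that each such transition from $\ket{\hat x}$ either stays in the range of $P$ or changes $K_0$ by at least $1/(\poly\cdot\Lambda)$. If the particle in $A$ moves between levels near different points $\pm\xi_j$, then the change is at least $k^{-2}/2$. Otherwise the change has the form
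\[
  \rho m+\kappa_A\cdot2h_Aw(1-\eta^2\beta_j^2)-\kappa_B\cdot2h_B(w_0-\theta^2)+O(g),\qquad m\in\Z.
\]
Here $\kappa_A=1$ if the particle in $A$ moves between two mirrors, $\kappa_B=1$ if the particle in $B$ moves to a mirror, and they are zero otherwise. Recall that $w\le1/2k$, that $w_0-\theta^2$ is close to $1$, and that $g\ll|h_A|\sim|h_B|\ll\rho$. The claim follows if either $\kappa_A$ or $\kappa_B$ is nonzero. If both vanish, then $A$ holds a string $x'$ differing from $x$ in at most one bit, $B$ holds some $s'\in\cS$, and the change is exactly $\omega(\lambda(x')-s')$. By the choice of $\omega$, either $\lambda(x')=s'$ or this has absolute value at least $\rho$. This proves the claim.

Lemma~\ref{lem:pert}(a) thus applies with $\norm V=O(g)$ and $\norm Y\le\poly\cdot g\Lambda$. The entry of $PVP$ for flipping bit $j$ is $-g\eta w\theta^2\alpha_j(1+O(\poly/\Lambda))$. This includes $j=1$, by the definition of $\beta_1$ and the last sentence of Lemma~\ref{lem:cube}. On the diagonal, $\bra{\hat x}n_A\ket{\hat x}=w|x|+O(\eta^2+\poly/\Lambda)$, and the second term of $V$ cancels the contribution of $w|x|$. Hence
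\[
  PVP=-g\eta w\theta^2\bigl(H_1+O(k\eta/\theta^2+\poly/\Lambda)\bigr)
\]
in operator norm. Require $\tau k\eta/\theta^2\le\epsilon$ when fixing $\eta$, and set $t_2=\tau/(g\eta w\theta^2)$. The error from Lemma~\ref{lem:pert}(a) is at most $\poly\cdot\Lambda^{-5}$, so the total error is $O(\epsilon)$ for large $\Lambda$.
\end{proof}

The next step moves the numbers $b_e$ from the Hamiltonian into the initial state. A chain of $L$ rotors has basis states $\ket m$, $m\in\Z^L$, and Hamiltonian
\begin{align}\label{eq:H3}
  H_3=E+V,\qquad E(m)=\frac12\sum_{i=1}^Lm_i^2,\qquad V=\sum_{i=1}^{L-1}\gamma_i(S_i+S_i^{-1}),
\end{align}
where $S_i\ket m=\ket{m-e_i+e_{i+1}}$. We call an application of $S_i^{\pm1}$ a \emph{hop}. The $\gamma_i$ are given, and lie in a fixed compact subset of $(0,\infty)$.

Lay out the sites of the two paths in the order $\dots,A_2,A_1,B_1,B_2,\dots$, and insert one extra rotor, a \emph{mediator}, in the middle of each edge $e$ of either path. There is no mediator between $A_1$ and $B_1$. We call this bond the \emph{junction}, and we use its coupling as the constant $\gamma$ in \eqref{eq:F}. A configuration of the two paths is now a vector $s\in\{0,1\}^L$ that vanishes on the mediators.

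The proof below is a Schrieffer--Wolff expansion \cite{BDL11}. Expansions in large differences of occupation numbers also appear in work on slow transport in bosonic lattices \cite{DH14}.

\begin{lemma}\label{lem:rotors}
Let $L=O(q+T)$, and let $\Lambda$ be a multiple of $10$ above a threshold of size $\poly$. Given $b_e\in(0,1]$, one can efficiently find $\bar m\in\Z^L$, with entries $O(\Lambda^{11})$, such that the following holds when $\ket s$ is identified with $\ket{\bar m+s}$. For every configuration $s$ and time $t$, the states $e^{-\ii H_3\Lambda^{14}t}\ket s$ and $e^{-\ii H_2t}\ket s$ agree up to a phase and an error of at most $\poly\cdot(\Lambda^{-5}+|t|\Lambda^{-7})$.
\end{lemma}

\begin{proof}
In this proof, $O(\cdot)$ may hide powers of $L$. Replacing $b_e$ by $\max(b_e,\Lambda^{-7})$ is within the allowed error, so assume $b_e\ge\Lambda^{-7}$. Let $\gamma_e',\gamma_e''$ be the couplings on the two sides of the mediator of $e$, and let $c_e$ be a multiple of $100$ within $100$ of $\Lambda^7(\gamma'_e\gamma''_e/b_e)^{1/2}$. Set $\bar m=0$ on the sites of $A$ and $\bar m=c_e$ on its mediators. Set $\bar m=d$ on the sites of $B$ and $\bar m=d+c_e$ on its mediators.

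Call $\bar m+s$ a \emph{code state} if $s$ is a configuration with the same number of particles in each path as the initial one. Let $P$ project onto the code states. They all have the same energy $E_0$.

We first show that every other state $\bar m+s'$ within three hops of a code state $\bar m+s$ has $|E-E_0|\ge1$. Since $\sum_is_i'=\sum_is_i$,
\[
  E(\bar m+s')-E_0=\bar m\cdot(s'-s)+\frac12\sum_is_i'(s_i'-1).
\]
The first term is a multiple of $100$, and the second is an integer in $[0,100)$. So the sum vanishes only if both terms do. The vanishing of the second gives $s'\in\{0,1\}^L$. As $c_e>3d$, the vanishing of the first then shows that $s'$ is zero on the mediators and has the right number of particles in $B$. Thus $\bar m+s'$ is a code state.

Let $\Omega=\{m:\max_i|m_i-\bar m_i|\le20\}$, and let $V_\Omega$ be the part of $V$ consisting of hops within $\Omega$. Define an anti-Hermitian operator $Z$, supported on the same hops, by
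\[
  \bra{m'}Z\ket m=\frac{\bra{m'}V_\Omega\ket m}{E(m')-E(m)}.
\]
The denominators are $1\pm(m_{i+1}-m_i)$. They have size about $d$ at the junction and at least a constant times $\Lambda^7$ elsewhere, so $\norm Z=O(d^{-1})$. Since $[Z,E]=-V_\Omega$,
\begin{align}\label{eq:SW}
  e^Z(E+V_\Omega)e^{-Z}=E+\sum_{j\ge1}\frac j{(j+1)!}\ad_Z^jV_\Omega .
\end{align}

Away from the boundary of $\Omega$, these commutators are smaller than $\norm Z$ suggests. Say that a term $\ket m\mapsto f(m)\ket{m+\mu}$, where $\mu$ consists of boundedly many hops, has \emph{order} $r$ if the derivatives of $f$ of each fixed degree $l\ge0$ are $O(d^{-r-l})$ for real $m$ at bounded distance from $\bar m$ in each coordinate. The terms of $V$ have order $0$, and those of $Z$ have order $1$. The commutator of terms $(f_1,\mu_1)$ and $(f_2,\mu_2)$ of orders $r_1$ and $r_2$ has coefficient
\[
  \bigl(f_1(m+\mu_2)-f_1(m)\bigr)f_2(m)-f_1(m)\bigl(f_2(m+\mu_1)-f_2(m)\bigr),
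\]
so it has order $r_1+r_2+1$. On states within three hops of the code, the commutators with $j\le4$ do not reach the boundary of $\Omega$, and so they are $O(d^{-2j})$. The terms with $j\ge5$ sum to $O(d^{-5})$ by the bound on $\norm Z$. On these states, therefore, \eqref{eq:SW} equals $E+W+O(d^{-5})$, where
\[
  W=\tfrac12[Z,V_\Omega]+\tfrac13[Z,[Z,V_\Omega]]=O(d^{-2}).
\]

Put $Y=(E-E_0)^{-1}(1-P)WP$, which is well defined by the gap found above. We claim that $\norm Y=O(\Lambda^{-14})$. The double commutator contributes $O(d^{-4})$. In $[Z,V_\Omega]P$, only pairs of equal or adjacent bonds contribute. A pair that does not include the junction contributes $O(\Lambda^{-14})$, by the same commutator estimate with $\Lambda^7$ in place of $d$. An off-diagonal term from a pair that includes the junction either moves two particles across it or changes one mediator. It then changes $E$ by at least $d$, and contributes $O(d^{-3})$. This proves the claim.

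Now let
\[
  \phi(t)=e^{-Z}(P-Y)e^{-\ii(E_0+PWP)t}\ket s.
\]
The operator $V-V_\Omega$ annihilates $Z^j(P-Y)$ for $j\le4$, so it contributes $O(d^{-5})$ to $H_3\phi$. By \eqref{eq:first} and \eqref{eq:SW},
\[
  \norm{\ii\phi'-H_3\phi}=O(d^{-2}\Lambda^{-14}+d^{-5})=O(\Lambda^{-24}).
\]
By \eqref{eq:duhamel}, evolution by $H_3$ for time $\Lambda^{14}t$ agrees with evolution by $E_0+PWP$ up to an error $O(\Lambda^{-5}+|t|\Lambda^{-10})$.

Finally we compute $PWP$. Passing between code states takes an even number of hops, since the net flow is zero across the junction and is equal on the two sides of each mediator. So the double commutator does not contribute, and
\[
  \bra{m'}PWP\ket m=\sum_{m''}\frac{\bra{m'}V\ket{m''}\bra{m''}V\ket m}{E_0-E(m'')}.
\]
A particle can cross the mediator of $e$ by two hops in either order, which gives
\[
  -\gamma_e'\gamma_e''\Bigl(\frac1{c_e}+\frac1{1-c_e}\Bigr)=\frac{\gamma_e'\gamma_e''}{c_e(c_e-1)}=\Lambda^{-14}b_e+O(\Lambda^{-21}).
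\]
Bond $i$ contributes $2\gamma_i^2/((m_{i+1}-m_i)^2-1)$ to the diagonal. Away from the junction this is a constant plus $O(\Lambda^{-21})$. At the junction it is $\Lambda^{-14}$ times
\[
  F(d+n_B-n_A)=F(d)+h_An_A+h_Bn_B-g\,n_An_B.
\]
Thus $\Lambda^{14}PWP=H_2+\text{constant}+O(\Lambda^{-7})$, and the lemma follows.
\end{proof}

The rotors themselves are made of bound states. Let $v_1,\dots,v_L$ be every second vertex along a geodesic of $G$. No two of them are adjacent, and only consecutive ones have a common neighbor. Let $\kappa_i\in\{1,\dots,\Delta\}$ be the number of common neighbors of $v_i$ and $v_{i+1}$, and take $\gamma_i=\kappa_i/U^2$ in \eqref{eq:H3}. We identify $\ket m$ with the Fock state having $N+m_i$ particles at each $v_i$ and none elsewhere, whenever these numbers are nonnegative. (The remaining rotor states are regarded as orthogonal to all Fock states.)

\begin{lemma}\label{lem:stacks}
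Suppose that $L$, $t$, and the entries of $m^0\in\Z^L$ have size at most $\poly$. Then there is $N\le\poly$ such that $e^{-\ii Ht}\ket{m^0}$ and $e^{-\ii UH_3t}\ket{m^0}$ agree up to a phase and an error of at most $\epsilon$.
\end{lemma}

\begin{proof}
Let $\psi(s)=e^{-\ii UH_3s}\ket{m^0}$, and let $\Pi$ project onto the states with all $|m_i|\le M$. The hopping term of $UH_3$ has norm $O(L)$. By the Dyson series, for $|s|\le t$ the component of $\psi(s)$ at least $r$ hops from $m^0$ has norm at most $\sum_{j\ge r}(O(Lt))^j/j!$. We can therefore fix $M\le\poly$ so that $\norm{(1-\Pi)\psi(s)}$ and $t\norm{[UH_3,\Pi]\psi(s)}$ are at most $\epsilon/10$ for all such $s$.

Let $n_{\mathrm{off}}$ count the particles outside $\{v_1,\dots,v_L\}$, and write $m_i=n_{v_i}-N$. Since $n_{\mathrm{off}}+\sum_im_i$ is conserved, we have $H=K_0+D+V$ up to a constant, where $V$ is now the hopping term of \eqref{eq:BH} and
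\[
  K_0=-UNn_{\mathrm{off}},\qquad D=\frac U2\Bigl(\sum_im_i^2+\sum_{u\notin\{v_1,\dots,v_L\}}n_u^2\Bigr).
\]
Let $P$ project onto $n_{\mathrm{off}}=0$, so that $PVP=0$. Define $R$ as in Lemma~\ref{lem:pert}(b), and put $X=-RV+RVRV$. On states within three hops of the range of $\Pi$, the operators $V$ and $D$ have norms at most $\poly\cdot\sqrt N$ and $\poly$, while $\norm R\le1/(|U|N)$. Hence $\norm{X\Pi}\le\poly/\sqrt N$, and the identity \eqref{eq:second} gives
\[
  H(1+X)\Pi=\Bigl(D+\frac{PV^2}{UN}\Bigr)\Pi+O(\poly/\sqrt N).
\]
Moreover,
\[
  PV^2P=\Bigl(\sum_i\deg(v_i)\,n_{v_i}+\sum_i\kappa_i(a_{v_{i+1}}^\dag a_{v_i}+a_{v_i}^\dag a_{v_{i+1}})\Bigr)P.
\]
On the range of $\Pi$, we have $n_{v_i}/N=1+O(M/N)$ and $a_{v_{i+1}}^\dag a_{v_i}/N=S_i+O(M/N)$. After subtracting another constant from $H$, we obtain
\[
  H(1+X)\Pi=UH_3\Pi+O(\poly/\sqrt N).
\]
So $\phi(s)=(1+X)\Pi\psi(s)$ satisfies $\norm{\ii\phi'-H\phi}\le\epsilon/(10t)+\poly/\sqrt N$. Apply \eqref{eq:duhamel} and take $N$ large.
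\end{proof}

The four reductions now fit together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:cube} gives $H_1$ and $\tau$. This fixes the lengths of the two paths, and hence the number $L=O(q+T)$ of rotors and the position of the junction. Choose $C$ so that the geodesic has room for $v_1,\dots,v_L$. These vertices determine the $\gamma_i$, and in particular $\gamma$.

Lemma~\ref{lem:chains} gives couplings $b_e$, a configuration $s$, and a time $t_2\le\poly\cdot\Lambda^6$. The error in Lemma~\ref{lem:rotors} at this time is at most $\poly/\Lambda$, so we can fix $\Lambda\le\poly$ to make it at most $\epsilon$. Apply Lemma~\ref{lem:stacks} with $m^0=\bar m+s$ and $t=\Lambda^{14}t_2/|U|$. The resulting Fock state has at most $\poly$ particles.

Let $v$ be the vertex that carries the rotor $B_1$. Its initial occupation is $N+d+1$, and finding this occupation at time $t$ corresponds to finding $B_1$ occupied. By the four lemmas, this has probability $\cos^2(\pi a/2)+O(\epsilon)$. All the estimates hold uniformly for times up to twice those chosen. Rounding $t$ up to an integer amounts to changing $\tau$ by $O(\Lambda^{-20})$, which is negligible because $\norm{H_1}\le k$. Each step of the construction takes classical polynomial time, and rescaling $\epsilon$ completes the proof.
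\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bqp}]
In the Fock basis, $H$ is sparse, has efficiently computable entries, and has polynomially bounded norm. The problem is therefore in BQP \cite{BACS07}.

For hardness, take a circuit that decides an instance of a BQP problem with error at most $1/100$. Follow it by a controlled-not from its output to a fresh qubit, and then by its inverse. The amplitude $a$ of the combined circuit is the rejection probability of the original one. So $\cos^2(\pi a/2)$ exceeds $0.99$ for yes instances and is below $0.01$ for no instances. Apply Theorem~\ref{thm:main} to a path, with $\epsilon=1/10$.
\end{proof}

\section{Discussion}
\label{sec:discussion}

The main restriction in Theorem~\ref{thm:main} is that single vertices hold polynomially many particles. This is how a Hamiltonian with only one parameter can be programmed to inverse polynomial precision. We do not know whether the Bose--Hubbard chain is still universal when the initial occupations are bounded by a constant. A related question concerns uniform models of finite local dimension, such as the Heisenberg and Fermi--Hubbard models on the square lattice, where stacks are not available.

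The polynomials in our construction have very high degree, and $U$ must be known to inverse polynomial accuracy. The theorem should be read as a statement about computational complexity, since the construction is far from practical. It would be useful to find a version with modest overhead, or one that tolerates weak disorder in the hopping amplitudes.

The intermediate models may deserve study in their own right. Lemmas~\ref{lem:cube}--\ref{lem:rotors} show that the uniform rotor chain, which describes an array of Josephson junctions, is universal at every positive coupling. Lemma~\ref{lem:chains} shows that two free-fermion chains with a single, time-independent density interaction are universal. This is a quantum impurity model in the sense of Bravyi and Gosset \cite{BG17}, and it can be compared with the result of Brod and Childs that a small departure from a path makes time-dependent XY interactions universal \cite{BC14}.

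Lastly, the bound states used here involve many particles. Levinson's theorem for graphs counts the bound states of one particle, and whether that count can be turned into a new quantum speedup is a question that our result leaves open.

\begin{thebibliography}{99}

\bibitem{AA13} S. Aaronson and A. Arkhipov, The computational complexity of linear optics, \emph{Theory Comput.} \textbf{9} (2013), 143--252.

\bibitem{BHST15} N. Bao, P. Hayden, G. Salton, and N. Thomas, Universal quantum computation by scattering in the Fermi--Hubbard model, \emph{New J. Phys.} \textbf{17} (2015), 093028.

\bibitem{BACS07} D. W. Berry, G. Ahokas, R. Cleve, and B. C. Sanders, Efficient quantum algorithms for simulating sparse Hamiltonians, \emph{Comm. Math. Phys.} \textbf{270} (2007), 359--371.

\bibitem{BDL11} S. Bravyi, D. P. DiVincenzo, and D. Loss, Schrieffer--Wolff transformation for quantum many-body systems, \emph{Ann. Physics} \textbf{326} (2011), 2793--2826.

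\bibitem{BG17} S. Bravyi and D. Gosset, Complexity of quantum impurity problems, \emph{Comm. Math. Phys.} \textbf{356} (2017), 451--500.

\bibitem{BC14} D. J. Brod and A. M. Childs, The computational power of matchgates and the XY interaction on arbitrary graphs, \emph{Quantum Inf. Comput.} \textbf{14} (2014), 901--916.

\bibitem{Chi09} A. M. Childs, Universal computation by quantum walk, \emph{Phys. Rev. Lett.} \textbf{102} (2009), 180501.

\bibitem{CG12} A. M. Childs and D. Gosset, Levinson's theorem for graphs II, \emph{J. Math. Phys.} \textbf{53} (2012), 102207.

\bibitem{CGNRW15} A. M. Childs, D. Gosset, D. Nagaj, M. Raha, and Z. Webb, Momentum switches, \emph{Quantum Inf. Comput.} \textbf{15} (2015), 601--621.

\bibitem{CGW13} A. M. Childs, D. Gosset, and Z. Webb, Universal computation by multiparticle quantum walk, \emph{Science} \textbf{339} (2013), 791--794.

\bibitem{CS11} A. M. Childs and DJ Strouse, Levinson's theorem for graphs, \emph{J. Math. Phys.} \textbf{52} (2011), 082102.

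\bibitem{DH14} W. De Roeck and F. Huveneers, Asymptotic quantum many-body localization from thermal disorder, \emph{Comm. Math. Phys.} \textbf{332} (2014), 1017--1082.

\bibitem{FGG08} E. Farhi, J. Goldstone, and S. Gutmann, A quantum algorithm for the Hamiltonian NAND tree, \emph{Theory Comput.} \textbf{4} (2008), 169--190.

\bibitem{FG98} E. Farhi and S. Gutmann, Quantum computation and decision trees, \emph{Phys. Rev. A} \textbf{58} (1998), 915--928.

\bibitem{Fey85} R. P. Feynman, Quantum mechanical computers, \emph{Optics News} \textbf{11} (1985), 11--20.

\bibitem{HHL09} A. W. Harrow, A. Hassidim, and S. Lloyd, Quantum algorithm for linear systems of equations, \emph{Phys. Rev. Lett.} \textbf{103} (2009), 150502.

\bibitem{Hol05} O. Holtz, The inverse eigenvalue problem for symmetric anti-bidiagonal matrices, \emph{Linear Algebra Appl.} \textbf{408} (2005), 268--274.

\bibitem{KB25} L. L. Keller and D. J. Brod, Two-particle scattering on general graphs, arXiv:2503.11823.

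\bibitem{LSBE18} Y. Lahini, G. R. Steinbrecher, A. D. Bookatz, and D. Englund, Quantum logic using correlated one-dimensional quantum walks, \emph{npj Quantum Inf.} \textbf{4} (2018), 2.

\bibitem{NW08} D. Nagaj and P. Wocjan, Hamiltonian quantum cellular automata in one dimension, \emph{Phys. Rev. A} \textbf{78} (2008), 032311.

\bibitem{Shi03} Y. Shi, Both Toffoli and controlled-NOT need little help to do universal quantum computing, \emph{Quantum Inf. Comput.} \textbf{3} (2003), 84--92.

\bibitem{TD02} B. M. Terhal and D. P. DiVincenzo, Classical simulation of noninteracting-fermion quantum circuits, \emph{Phys. Rev. A} \textbf{65} (2002), 032325.

\bibitem{Tro12} S. Trotzky et al., Probing the relaxation towards equilibrium in an isolated strongly correlated one-dimensional Bose gas, \emph{Nature Phys.} \textbf{8} (2012), 325--330.

\bibitem{UF12} M. S. Underwood and D. L. Feder, Bose--Hubbard model for universal quantum-walk-based computation, \emph{Phys. Rev. A} \textbf{85} (2012), 052314.

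\bibitem{VC08} K. G. H. Vollbrecht and J. I. Cirac, Quantum simulators, continuous-time automata, and translationally invariant systems, \emph{Phys. Rev. Lett.} \textbf{100} (2008), 010501.

\bibitem{Win06} K. Winkler et al., Repulsively bound atom pairs in an optical lattice, \emph{Nature} \textbf{441} (2006), 853--856.

\end{thebibliography}

\end{document}
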